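\documentclass[reqno,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Li}{\operatorname{Li}}

\begin{document}

\title{Rational approximation to values of $G$-functions,\\ without Pad\'e approximants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the effective lower bound of Fischler and Rivoal for $|F(a/b)-n/(B\cdot b^m)|$, where $F\notin\Q(z)$ is any $G$-function with rational Taylor coefficients and $b$ is large with respect to $a$. It includes the irrationality of $F(a/b)$.

The proof applies Hadamard's inequality to one integer determinant, made of Taylor coefficients and partial sums of $F$. Pad\'e approximants, Siegel's lemma and the zero estimates of Shidlovsky, Chudnovsky and Andr\'e are not used. The non-vanishing of the determinant follows from Cramer's rule and from the order of a pole.
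\end{abstract}

\section{Introduction}

The subject of this paper is a theorem of Fischler and Rivoal \cite{FR} on the distance between a value $F(a/b)$ of a $G$-function and the fractions whose denominator is essentially a power of $b$. We first recall its context. Only series with rational coefficients will occur.

\begin{defi}\label{def}
A series $F(z)=\sum_{k\ge0}f_kz^k\in\Q[[z]]$ is a $G$-function if it is annihilated by a non-zero linear differential operator with coefficients in $\Q(z)$, and if for some $C\ge1$ we have
\begin{equation}\label{eq:C}
|f_k|\le C^k\quad\text{and}\quad d_k\le C^k\qquad(k\ge1),
\end{equation}
where $d_k$ is the least common denominator of $f_0,\ldots,f_k$.
\end{defi}

Operators over $\overline{\Q}(z)$ define the same class: clear the denominators and decompose on a $\Q$-basis of $\overline{\Q}$.

These series were introduced by Siegel \cite{Siegel}. After work of Galochkin \cite{Galochkin} and Bombieri \cite{Bombieri}, the Chudnovskys \cite{Chud} showed that if $F\notin\Q(z)$, then $F(a/b)$ is irrational whenever $a\neq0$ and $b>(C_1|a|)^{C_2}$, with $C_1,C_2$ depending only on $F$. Under additional independence assumptions, Zudilin \cite{Zud1} bounded the irrationality exponent by $2+\varepsilon$ for large $b$. Smaller exponents can be reached if the denominators are restricted to powers of an integer, as was shown by Beukers \cite{Beukers} for the binomial function and by Rivoal \cite{Rivoal} for the logarithm. The general result is \cite[Theorem 2]{FR}.

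\begin{theo}[Fischler--Rivoal]\label{th1}
Let $F\in\Q[[z]]\setminus\Q(z)$ be a $G$-function and let $t\ge0$. One can effectively compute positive constants $c_1,c_2,c_4$ in terms of $F$, and $c_3$ in terms of $F$ and $t$, with the following property. If the integers $a\neq0$ and $b,B\ge1$ satisfy $b>(c_1|a|)^{c_2}$ and $B\le b^t$, then $F(a/b)$ is irrational and
\begin{equation}\label{eq:FR}
\left|F\Big(\frac ab\Big)-\frac{n}{B\cdot b^m}\right|\ge\frac1{B\cdot b^m\cdot(|a|+1)^{c_4m}}
\end{equation}
for all integers $n$ and $m\ge c_3\frac{\log b}{\log(|a|+1)}$.
\end{theo}

The right-hand side exceeds $b^{-m(1+\varepsilon)}$ when $b$ and $m$ are large. This is used in \cite{FR} to bound the repetitions in the digital expansions of values of $F$.

The only earlier proof of Theorem \ref{th1} known to us is the original one. It constructs non-diagonal simultaneous Pad\'e type approximants by Siegel's lemma, differentiates them along a differential system, and follows the degrees, heights, denominators and remainders through this process. Their independence is imported from Andr\'e's effective zero estimate \cite[p.~115]{Andre}, and is carried to the point $a/b$ by a further argument from \cite{Chud}. Zero estimates of this kind are also taken as input in recent approaches to values of $G$-functions \cite{CDT} and of $E$-functions \cite{AF}.

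\medskip

Our purpose is to give a proof that needs none of these steps and quotes nothing beyond linear algebra. We obtain Theorem \ref{th1} in the following form, where $B$ is unrestricted.

\begin{theo}\label{th2}
Let $F\in\Q[[z]]\setminus\Q(z)$ be a $G$-function, and let $k_0,c_1,c_2$ be the constants attached to $F$ in Section \ref{ssec:setting}. For all integers $a\ne0$, $b>(c_1|a|)^{c_2}$, $B\ge1$, $m\ge k_0$ and $n$, we have
\begin{equation}\label{eq:main}
\left|F\Big(\frac ab\Big)-\frac{n}{B\cdot b^m}\right|\ge\frac1{b^m\,\big(bB\,(c_1|a|)^m\big)^{c_2^2}}.
\end{equation}
\end{theo}

Here is the idea. Let $x=a/b$ and $r=n/(Bb^m)$, and consider the numbers
\begin{equation}\label{eq:g}
g_k=x^{-k}\big(f_0+f_1x+\cdots+f_kx^k-r\big),\qquad k\ge0.
\end{equation}
For $k\ge m$, the denominator of $g_k$ divides $Ba^kd_k$, which does not involve $b$. If $r$ is very close to $F(x)$, then $g_k$ equals $-(xf_{k+1}+\cdots+x^hf_{k+h})$ up to an error of size about $|x|^h$. Hence the sequences $\binom kjg_k$ lie very near the space spanned by the sequences $\binom kjf_{k+i}$, where $0\le j<h$ and $1\le i\le h$. We show that they are linearly independent modulo this space, even if $k$ runs through only $O(h)$ consecutive integers. For large $b$, this produces a non-zero integer determinant of modulus less than $1$.

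Several of these ideas come from earlier work. The generating series of $(g_k)$ is $(F(z)-r)/(1-z/x)$, a quotient used by B\'ezivin and Robba \cite{BR} and by Andr\'e \cite{Andre2}. Treating the remainder of a series as a function of the truncation index is Pr\'evost's method \cite{Prevost}. The factors $\binom kj$ play the part of the divided derivatives in \cite{Chud}, and Lemma \ref{lem1} below adapts to recurrences the rank argument in Shidlovsky's lemma \cite[Chapter 3]{Shid}. Determinants were substituted for Siegel's lemma by Laurent \cite{Laurent}; for their use in irrationality proofs see \cite{Zud2}, and \cite[Section 5]{FLSZ} where their non-vanishing is tied to a difference equation. The construction closest to ours that we know of is in Sun's preprint \cite{Sun}, where a determinant is built from binomial coefficients and tails of the series for Catalan's constant. That claimed proof is discussed in \cite{Wachs}, and nothing here depends on it.

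\medskip

Section \ref{sec:indep} contains the two lemmas that give the linear independence. Theorems \ref{th2} and \ref{th1} are proved in Section \ref{sec:proof}, and Section \ref{sec:rem} comments on the limits of the method.

\section{Linear independence of partial sums and coefficients}\label{sec:indep}

\subsection{Setting and notation}\label{ssec:setting}

Let $F\notin\Q(z)$ and $C$ be as in Definition \ref{def}. Let $N\ge1$ be the largest integer such that $1,F,\ldots,F^{(N-1)}$ are linearly independent over $\Q(z)$. Then
\begin{equation}\label{eq:ode}
\calD\, F^{(N)}\in\Q[z]+\Q[z]F+\cdots+\Q[z]F^{(N-1)}
\end{equation}
for some non-zero $\calD\in\Z[z]$, whose leading coefficient we call $\lambda$. Comparing Taylor coefficients in \eqref{eq:ode} gives a recurrence
\begin{equation}\label{eq:rec}
q(k)f_{k+s}=q_1(k)f_{k+1}+\cdots+q_{s-1}(k)f_{k+s-1}\qquad(k\ge k_0),
\end{equation}
where $q\ne0$ and the $q_i$ are polynomials in $\Q[X]$ of degree $\le N$. We have $s\ge2$ since $F$ is not a polynomial, and we choose the integer $k_0\ge0$ so that $q(k)\ne0$ for all $k\ge k_0$. We put
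\begin{equation}\label{eq:const}
\kappa=s(N+1)+N\binom s2,\qquad K=2C^2,\qquad c_1=\max(K^\kappa,|\lambda|),\qquad c_2=\kappa+3.
\end{equation}
These constants are computed from $C$ and the equation \eqref{eq:ode}, which are also the data used in \cite{FR}.

In the next two lemmas, $r$ and $x\ne0$ are rational numbers, $g_k$ is given by \eqref{eq:g}, $h\ge1$ is an integer, and
$$
w_k=p(k)g_k-\sum_{i=1}^hp_i(k)f_{k+i},
$$
where $p,p_1,\ldots,p_h\in\Q[X]$ have degree $<h$.

\subsection{A zero estimate for recurrences}

\begin{lem}\label{lem1}
Let $m\ge k_0$. If $w_k=0$ for $m\le k<m+\kappa h$, then $w_k=0$ for all $k\ge m$.
\end{lem}

\begin{proof}
Let $Y_k={}^t(g_k,f_{k+1},\ldots,f_{k+s-1})$. From $g_{k+1}=g_k/x+f_{k+1}$ and \eqref{eq:rec} we get
$$
q(k)Y_{k+1}=A(k)Y_k\qquad(k\ge m),
$$
where $A\in M_s(\Q[X])$ has entries of degree $\le N$. Expressing $Y_{k+1},\ldots,Y_{k+h}$ in terms of $Y_k$, we find a row $\rho\in\Q[X]^s$ of degree $<(N+1)h$ such that
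$$
q(k)q(k+1)\cdots q(k+h-1)\,w_k=\rho(k)Y_k\qquad(k\ge m).
$$
We may assume that $\rho\neq0$. For a row $\sigma\in\Q(X)^s$, put $T\sigma=\sigma(X+1)A(X)$. If $\sigma$ has polynomial entries, then $(T\sigma)(k)Y_k=q(k)\,\sigma(k+1)Y_{k+1}$. Therefore, for all $k\ge m$ and $i\ge0$,
\begin{equation}\label{eq:shift}
(T^i\rho)(k)\,Y_k=0\iff w_{k+i}=0.
\end{equation}

Let $e\le s$ be the largest integer such that $\rho,T\rho,\ldots,T^{e-1}\rho$ are linearly independent over $\Q(X)$. Their span contains $T^e\rho$, so it is stable under $T$ and contains every $T^i\rho$. Let $\Delta$ be a non-zero $e\times e$ minor of these $e$ rows. By Cramer's rule, every $\Delta\cdot T^i\rho$ is a linear combination of them with coefficients in $\Q[X]$. Moreover
$$
\deg\Delta\le\sum_{i=0}^{s-1}\big((N+1)h-1+iN\big)\le\kappa h-s,
$$
so that $\Delta(k)\ne0$ for some integer $k$ with $m\le k\le m+\kappa h-s$. For this $k$, the assumption and \eqref{eq:shift} give $(T^i\rho)(k)Y_k=0$ for $i<e$. Since $\Delta(k)\neq0$, the same holds for every $i\ge0$. By \eqref{eq:shift} again, $w_{k+i}=0$ for every $i\ge0$.
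\end{proof}

\subsection{The pole at $x$}

\begin{lem}\label{lem2}
If $\calD(x)\ne0$ and $w_k=0$ for all large $k$, then $p=0$.
\end{lem}

\begin{proof}
Let $V$ be the $\Q(z)$-vector space with basis $1,F,\ldots,F^{(N-1)}$. For $\Phi\in V$, let $\nu(\Phi)\ge0$ be the highest order of a pole at $x$ among the coordinates of $\Phi$. Let $\theta=z\frac{d}{dz}$. By \eqref{eq:ode}, $\theta$ maps each basis vector to an element of $V$ with $\nu=0$. As $x\ne0$, Leibniz' rule gives
$$
\nu(\theta\Phi)=0\ \text{ if }\nu(\Phi)=0,\qquad\qquad \nu(\theta\Phi)=\nu(\Phi)+1\ \text{ if }\nu(\Phi)>0.
$$
Now we have
$$
\sum_{k\ge0}w_kz^k=p(\theta)\Big(\frac{F-r}{1-z/x}\Big)-\sum_{i=1}^hp_i(\theta)\Big(\frac{F-f_0-\cdots-f_{i-1}z^{i-1}}{z^i}\Big).
$$
The left-hand side is a polynomial, so it has $\nu=0$, and so does each term of the sum over $i$. But $(F-r)/(1-z/x)$ has $\nu=1$. If $p$ were non-zero, the remaining term would thus have $\nu=1+\deg p>0$, a contradiction.
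\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{sec:proof}

We first establish an inequality, namely \eqref{eq:key}, which is valid for every $h\ge1$. The theorems follow by choosing $h$.

\subsection{The determinant}\label{ssec:det}

Let $a,b,B,m,n$ be as in Theorem \ref{th2}, and put
$$
x=\frac ab,\qquad r=\frac n{Bb^m},\qquad\delta=|F(x)-r|.
$$
Since $0<|x|<1/c_1$, we have $C|x|\le1/2$. We also have $\calD(x)\ne0$, because a non-zero rational root of $\calD$ has modulus at least $1/|\lambda|$.

Let $h\ge1$ be an integer and $L=m+(\kappa+1)h$. For $1\le i\le h$ and $0\le j<h$, consider the row vectors
$$
u_{i,j}=d_L\left(\binom kjf_{k+i}\right)_{m\le k<m+\kappa h},\qquad
v_j=Ba^Ld_L\left(\binom kjg_k\right)_{m\le k<m+\kappa h}.
$$
They belong to $\Z^{\kappa h}$, because $m\le k<L-h$ and
\begin{equation}\label{eq:int}
Ba^kg_k=B\sum_{i=0}^kf_ia^ib^{k-i}-nb^{k-m}.
\end{equation}
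Since $\sum_{k<L}\binom kj\le2^L$, the bounds \eqref{eq:C} give $\|u_{i,j}\|\le K^L$ for the Euclidean norm. Next, we have
$$
\Big|g_k+\sum_{i=1}^hx^if_{k+i}\Big|=\Big|x^{-k}\big(F(x)-r\big)-\sum_{i>h}x^if_{k+i}\Big|\le|x|^{-L}\delta+C^L|x|^h.
$$
Hence the vectors $v_j'=v_j+Ba^L\sum_{i=1}^hx^iu_{i,j}$ satisfy
$$
\|v'_j\|\le K^L\eta,\qquad\text{where}\quad\eta=B\big(b^L\delta+|a|^L|x|^h\big).
$$

Let $U$ be the $\Q$-span of the $u_{i,j}$. If $\sum_j\mu_jv_j\in U$ with $\mu_j\in\Q$, then Lemmas \ref{lem1} and \ref{lem2} show that the polynomial $p=\sum_j\mu_j\binom Xj$ is zero. Thus $v_0,\ldots,v_{h-1}$ are linearly independent modulo $U$. Together with a basis of $U$ chosen among the $u_{i,j}$, they form $R\le\kappa h$ independent rows. Some $R\times R$ minor of these rows is a non-zero integer, and it does not change when each $v_j$ is replaced with $v_j'$. Hadamard's inequality yields
$$
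1\le K^{LR}\eta^h\le\big(c_1^L\,\eta\big)^h,
$$
and therefore
\begin{equation}\label{eq:key}
B\,(c_1b)^L\,\delta+B\,(c_1|a|)^L\,|x|^h\ge1.
\end{equation}

\subsection{Choice of $h$ and conclusion}

Put $\alpha=c_1|a|$, so that $2\le\alpha<b^{1/c_2}$, and $H=2B\alpha^m$. Let $h\ge1$ be the integer such that
$$
H^{c_2}\le b^h<bH^{c_2}.
$$
Since $L+h=m+(c_2-1)h$, the second term of \eqref{eq:key} is at most
$$
B\alpha^{L+h}b^{-h}\le B\alpha^mb^{-h/c_2}\le\tfrac12.
$$
The first term is then at least $\frac12$. Using $c_1^{\kappa+1}\le b$ and $2^{c_2}\le b$, we obtain
$$
\frac1{b^m\delta}\le2Bc_1^m(c_1b)^{(\kappa+1)h}\le Hb^{(c_2-1)h}\le\big(bH^{c_2}\big)^{c_2}\le\big(bB\alpha^m\big)^{c_2^2}.
$$
This proves Theorem \ref{th2}.

\medskip

Every rational number can be written as $n/(Bb^{k_0})$, so that $F(a/b)\notin\Q$ by \eqref{eq:main}. Finally, let
$$
c_3=\max(k_0,t+1),\qquad c_4=c_2^2\,(2+\log_2c_1),
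$$
and assume that $B\le b^t$ and $m\ge c_3\frac{\log b}{\log(|a|+1)}$. Then $m\ge k_0$ because $b\ge|a|+1$, and we have
$$
bB\le b^{c_3}\le(|a|+1)^m,\qquad c_1|a|\le(|a|+1)^{1+\log_2c_1}.
$$
Hence the right-hand side of \eqref{eq:main} is at least $b^{-m}(|a|+1)^{-c_4m}$. This implies \eqref{eq:FR}, and Theorem \ref{th1} is proved.

\begin{Remark}
The dilogarithm $F=\Li_2$ satisfies $z(1-z)F''+(1-z)F'=1$, and $(k+2)^2f_{k+2}=(k+1)^2f_{k+1}$ for $k\ge0$. Thus $N=s=2$, $k_0=0$, $|\lambda|=1$ and $\kappa=8$. Hanson's bound $\operatorname{lcm}(1,\ldots,k)<3^k$ from \cite{Hanson} allows $C=9$. Theorem \ref{th1} then holds with
$$
c_1=162^8<e^{41},\qquad c_2=11,\qquad c_3=t+1,\qquad c_4=7400.
$$
The values given in \cite{FR} are $c_1=4e^{66}$, $c_2=12$ and $c_4=10^6$. Neither set of constants has been optimized.
\end{Remark}

\section{Concluding remarks}\label{sec:rem}

Theorem \ref{th1} does not prescribe its constants, and ours are not always smaller than those of the original proof. That proof gives $c_2=3(N+2)$, whereas $\kappa+3$ also grows with the length $s$ of the recurrence \eqref{eq:rec}.

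The shape of the denominator of $r$ matters only in \eqref{eq:int}, where $b^m$ is absorbed because the columns start at $k=m$. This choice replaces the unequal degrees of the Pad\'e approximants in \cite{Beukers} and \cite{FR}. It is possible because the number $\kappa h$ in Lemma \ref{lem1} does not depend on $m$.

Lemmas \ref{lem1} and \ref{lem2} do not use \eqref{eq:C}, so they hold for any non-polynomial $E$-function with rational coefficients. In that case, however, $d_L$ has factorial growth and the estimates of Section \ref{ssec:det} are lost. The argument therefore does not give the analogue of Theorem \ref{th1} for $E$-functions that is asked for in \cite[Section 5]{FR}.

\def\refname{Bibliography}
\bigskip

\noindent Keywords: $G$-functions, restricted rational approximation, linear recurrences, determinants.

\medskip

\noindent MSC 2020: 11J82 (Primary); 11J72, 11J91 (Secondary).

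\end{document}
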